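\documentclass[aps,prl,amsmath,amssymb]{revtex4}

\begin{document}

\title{Healing and Lifetime of Cracking Patterns after the Eckhaus Instability in Kerr Resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cracking patterns are arrays of cavity solitons interrupted by empty gaps. They are left behind by the Eckhaus instability of a Kerr comb, and their relaxation can last a minute.
We solve this relaxation problem for the Lugiato-Lefever equation at large detuning.
We prove that the field follows a chain of particles with an explicit force $G$, and obtain the Eckhaus line in closed form up to the Belyakov-Devaney transition. Beyond that transition all well-separated soliton crystals are unstable.
A pattern whose gaps exceed the Eckhaus period heals, however wide its cracks, if it retains more than an explicit fraction of the Eckhaus number of peaks. This fraction lies between one third and one half, and below it a crack can stay open forever.
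A single crack among $L\gg1$ peaks of mean spacing $\bar d$ closes logarithmically in time and has lifetime $L^2/[2e^2G(\bar d)]$, which is exponentially large in the detuning.
\end{abstract}

\maketitle

The lines of a Kerr frequency comb are the Fourier modes of a pattern that circulates in a laser-pumped resonator. With anomalous dispersion, the basic patterns are periodic rolls and cavity solitons, or localized states (LSs). Gomila \textit{et al.}~\cite{Gomila} found that rolls driven across their Eckhaus instability lose some peaks, and that the resulting cracking pattern needs about $10^7$ photon lifetimes to become periodic again. From an experiment, a numerical Bloch analysis and a month-long simulation, they attributed this delay to a weak repulsion between LSs.

Several ingredients of this picture have been studied. Stability regions of rolls have been computed numerically~\cite{Perinet,Parra18,Qi} and analyzed near onset~\cite{Delcey}. Perturbation theory gives an oscillating interaction between LSs~\cite{Malomed,Cai}, which has been evaluated variationally~\cite{Barashenkov,Parra17} and by projection on the adjoint translation mode~\cite{Vladimirov,Leshem}. Silvestri \textit{et al.}~\cite{Silvestri} recently modeled a soliton crystal as an overdamped chain, and reconstructed the force from numerical spectra. On the rigorous side, reductions to pulse positions are known for other dissipative equations~\cite{Ei,Promislow,Zelik}. For the Kerr cavity, Bengel and de Rijk~\cite{BdR}, building on Refs.~\cite{Bengel,SS}, proved that stable crystals exist for weak pumping along an unspecified sequence of long periods. Their result concerns small perturbations of a stationary state. To our knowledge, it has not been established which cracking patterns return to rolls, nor how long they take.

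In this letter we answer both questions for the full field equation at large detuning (Theorems~3 and~4). To do so we derive the chain with an explicit force and with errors that can be controlled for all time (Theorem~1), which also locates the Eckhaus line (Theorem~2). The proofs are in the Supplemental Material.

We use the Lugiato-Lefever equation~\cite{LL} in the normalization of Ref.~\cite{Gomila},
\begin{equation}\label{LLE}
\frac{\partial\psi}{\partial\tau}=-(1+i\alpha)\psi-i\frac{\beta}{2}\frac{\partial^2\psi}{\partial\theta^2}+i|\psi|^2\psi+F ,
\end{equation}
with azimuth $\theta\in[-\pi,\pi]$, detuning $\alpha$, dispersion $\beta<0$ and pump $F$. Let $\psi_{\rm s}$ be the lower homogeneous state. Its intensity $\rho=|\psi_{\rm s}|^2$ obeys $\rho[1+(\alpha-\rho)^2]=F^2$. Put
\[
\epsilon=1/\alpha,\qquad a=\sqrt{\rho/\alpha},\qquad x=\theta\sqrt{2\alpha/|\beta|},\qquad t=\alpha\tau,\qquad \psi=\psi_{\rm s}(1+v/a).
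\]
The ring then has length $\ell=2\pi\sqrt{2\alpha/|\beta|}$, and
\begin{equation}\label{scaled}
v_t=-\epsilon v+i\left[v_{xx}-v+|a+v|^2(a+v)-a^3\right].
\end{equation}
We fix any $\eta_0<\pi/\sqrt8$ and assume throughout that
\begin{equation}\label{regime}
\epsilon\le\eta_0a,\qquad a\le a_0 .
\end{equation}
The small constant $a_0$, and the large constant $m$ used below, depend only on $\eta_0$. Since $F^2\simeq\rho\alpha^2$, this regime extends from just above the soliton threshold $F^2=8\alpha/\pi^2$ up to $F^2\simeq a_0^2\alpha^3$. In it Eq.~(\ref{scaled}) has an even stationary LS,
\begin{equation}\label{LS}
S(x)=\sqrt2\,e^{i\phi}\,{\rm sech}\,x+O(a),\qquad \sin\phi=\frac{\sqrt8\,\epsilon}{\pi a},\quad\cos\phi<0 .
\end{equation}
Its tails decay at the rates $p\pm ik$, where $p\simeq1$ and
\begin{equation}\label{pk}
p^2-k^2=1-2a^2,\qquad 2pk=\epsilon\sqrt{1-\rho^2}.
\end{equation}
The tails oscillate for $\rho<1$. Beyond the Belyakov-Devaney (BD) transition at $\rho=1$, $k$ is imaginary and they do not.

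Consider $L\ge2$ peaks at positions $x_j$, with $x_{j+L}=x_j+\ell$. The gaps are $d_j=x_{j+1}-x_j$, their mean is $\bar d=\ell/L$, and the smallest is $D$. By a \textit{cracking pattern} we mean any field within $(\alpha L)^{-m}$ of $\sum_jS(x-x_j)$, in the $H^1$ norm of the ring, with $D\ge m\ln(\alpha L)$. The gaps may be arbitrarily unequal. We write $\Lambda$ for any factor bounded by a fixed power of $\alpha L$, with exponent independent of $m$.

\medskip
\textit{Theorem 1 (equations of motion).} Start from a cracking pattern, and let $\sigma(t)=(\alpha L)^{-m/2}e^{-\epsilon t/4}$. There are positions $x_j(t)$, initially within $(\alpha L)^{-1}$ of the given ones, with the following property. As long as $D(t)\ge\frac m2\ln(\alpha L)$, the field stays within $\Lambda e^{-0.9D}+\sigma$ of $\sum_jS(x-x_j)$, and
\begin{equation}\label{chain}
\dot x_j=G(d_{j-1})-G(d_j)+r_j,\qquad |r_j|\le\Lambda e^{-1.8D}\min(1,\bar d-D)+\sigma .
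\end{equation}
The force is
\begin{equation}\label{force}
G(d)=-8\alpha\mathcal A\,e^{-pd}\left[\cos kd+\frac{\chi\sin kd}{\sqrt{1-\rho^2}}\right],
\end{equation}
understood as a limit at $\rho=1$, with constants
\begin{equation}\label{chi}
\mathcal A=1+O(a),\qquad \chi=\rho-\frac{16}{\pi^2\alpha}+O\!\left(a\epsilon(1+\rho)^2\right).
\end{equation}
\medskip

Positive $G$ means repulsion. Apart from the transient $\sigma$, the error in Eq.~(\ref{chain}) vanishes when the gaps are equal. This is what allows us to follow the field all the way to its final state.

For $\rho<1$, the force turns repulsive at a distance $d_{\rm R}$, peaks at $d_{\rm E}$, and vanishes again at the bound-state distance $d_{\rm B}$:
\begin{equation}\label{distances}
d_{\rm R}=\frac1k\left[\frac\pi2+\arctan\frac{\chi}{\sqrt{1-\rho^2}}\right],\qquad
d_{\rm E}=d_{\rm R}+\frac1k\arctan\frac kp,\qquad
d_{\rm B}=d_{\rm R}+\frac\pi k .
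\end{equation}

\medskip
\textit{Theorem 2 (Eckhaus line).} If $\bar d\ge m\ln(\alpha L)$, there is a stationary roll pattern $U$ of period $\bar d$ within $\Lambda e^{-0.9\bar d}$ of $\sum_jS(x-j\bar d)$. It has exactly $L$ eigenvalues with ${\rm Re}\,\lambda\ge-\epsilon/2$, namely $\lambda(0)=0$ and
\begin{equation}\label{soft}
\lambda(q)=4G'(\bar d)\sin^2\frac{\pi q}{L}+O\!\left(\Lambda e^{-1.8\bar d}\right),\qquad q=1,\dots,L-1 .
\end{equation}
For $\rho<1$, the pattern is linearly stable if $\sin k(\bar d-d_{\rm E})>0$ and unstable if $\sin k(\bar d-d_{\rm E})<0$, provided that $\bar d$ is at least $e^{-\bar d/2}$ away from the zeros of this function. The first positive zero is $d_{\rm E}$. For $\rho\ge1$, $G(d)<0$ for all $d>0$ and the pattern is unstable.
\medskip

Equation~(\ref{soft}) justifies the lattice dispersion relation used in Ref.~\cite{Silvestri}. It also explains why the fastest growth was found near the zone edge $q=L/2$ in Ref.~\cite{Gomila}. Among well-separated rolls, the largest stable wavenumber is
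\begin{equation}\label{LE}
L_{\rm E}=\frac{\ell}{d_{\rm E}}=\sqrt{\frac{2}{\alpha|\beta|}}\;\frac{\pi\sqrt{1-\rho^2}}{\arccos(-\rho)}\,\left[1+O(1/\alpha)\right].
\end{equation}
For weak pumping, $d_{\rm E}$ is a quarter of the tail wavelength, as the potentials of Refs.~\cite{Malomed,Cai} suggest. It grows to half a wavelength at the BD transition, where $L_{\rm E}$ falls to zero. Monotonic tails have been associated with repulsion~\cite{Gomila,Leshem}. This is not a general rule, since in the regime~(\ref{regime}) they attract at every distance covered by Theorem~1.

We now turn to patterns that are far from periodic.

\medskip
\textit{Theorem 3 (healing and freezing).} Let $\rho<1$ and $d_{\rm E}\ge m\ln(\alpha L)$. Start from a cracking pattern whose gaps are all at least $d_{\rm E}+1$.

(a) If $\bar d\le d_{\rm B}-1$, the field converges in $H^1$ to a translate of $U$. If also $D(0)\le\bar d-2$, the first time $t_{\rm h}$ at which all gaps are within $1$ of $\bar d$ obeys
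\begin{equation}\label{th}
\ln t_{\rm h}=p\bar d+O(\ln\ell).
\end{equation}

(b) If $\bar d\ge d_{\rm B}+2$ and all gaps but one are at most $d_{\rm B}$, these gaps stay below $d_{\rm B}+\frac12$ forever. The remaining gap never closes.
\medskip

The margins are a few soliton widths, whereas $d_{\rm E}\ge\pi\alpha-O(1)$. Thus $L_{\rm B}=\ell/d_{\rm B}$ is the sharp threshold for all such patterns to heal, and
\begin{equation}\label{third}
\frac{L_{\rm B}}{L_{\rm E}}=\frac{\arccos(-\rho)}{\pi+\arccos(-\rho)}+O(1/\alpha).
\end{equation}
This fraction rises from $1/3$ for weak pumping to $1/2$ at the BD transition. By Eq.~(\ref{th}), healing takes a time of at least $e^{\pi\alpha}$, up to algebraic factors. For a single crack we also obtain the prefactor.

\medskip
\textit{Theorem 4 (lifetime of a crack).} Fix $\rho_0<1$ and $c_0>0$. Let $\alpha,L\to\infty$ with $\ln L=o(\alpha)$, $\rho\le\rho_0$ and $\bar d\le d_{\rm B}-c_0\alpha$. Start from a cracking pattern with $d_1,\dots,d_{L-1}\in[d_{\rm E}+1,\bar d-c_0\alpha]$, so that $d_L$ is the crack, and put
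\begin{equation}\label{T}
T=\frac{L^2}{2e^2\,G(\bar d)} .
\end{equation}
For each fixed value of $t/T$ in $(0,1)$,
\begin{equation}\label{log}
d_L(t)-\bar d=L\left[\ln(T/t)+o(1)\right].
\end{equation}
The excess width $d_L-\bar d$, initially of order $\alpha L$, first falls to $\sqrt L$ at the time $[1+o(1)]\,T$.
\medskip

To leading order, the lifetime does not depend on the initial width of the crack or on the arrangement of the other peaks.

Published computations use moderate detunings, for which we do not claim that the theorems hold. It is still instructive to evaluate the formulas with their remainders dropped. For $\alpha=F^2=2.5$ they give $d_{\rm E}/\sqrt\alpha\simeq4.88$, against the numerical threshold $5.04$ of Ref.~\cite{Silvestri}. For the parameters of Ref.~\cite{Gomila}, $\alpha=3.8$, $F=2$ and $\beta=-8\times10^{-4}$, they give $\rho\simeq0.302$, $\ell\simeq612$, $L_{\rm E}\simeq52$ and $L_{\rm B}\simeq18$. The initial pattern of that work, $L=55$, is then unstable, and its $33$ surviving peaks lie in the healing range. For $L=33$, Eq.~(\ref{T}) gives $\tau=T/\alpha\simeq2\times10^7$, or about $20$~s in that resonator. The transient simulated there spans $24$~s.

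In conclusion, at large detuning we have determined where well-separated rolls become Eckhaus unstable, when cracking patterns heal, and how long a crack lives. We have not computed the constants $a_0$ and $m$. Our analysis also leaves out the fast stage in which peaks collide and disappear: Theorems~3 and~4 start once all gaps exceed $d_{\rm E}+1$, and take the number of survivors as given. Predicting that number remains open.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
\textbf{SUPPLEMENTAL MATERIAL\\
Healing and Lifetime of Cracking Patterns after the Eckhaus Instability in Kerr Resonators}
\end{center}

\begin{quote}
We construct the LS and a Lyapunov function for its perturbations, compute the force, reduce the field equation to the chain, and analyze the chain together with its error terms. The positive constants $c$ and $C$ depend only on $\eta_0$, and in the last section also on $\rho_0$ and $c_0$.
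\end{quote}

\section{The localized state: existence and Lyapunov function}

Identify $\mathbb C$ with $\mathbb R^2$, with product $u\cdot v={\rm Re}(u\bar v)$. Let $\langle\,,\rangle$ be the corresponding $L^2$ product, $\|\cdot\|$ the $H^1$ norm, and $J=-i$. Equation~(\ref{scaled}) reads
\[
v_t=\mathcal F(v)=J[-v_{xx}+Mv-g(v)],
\]
where
\[
M=1-2a^2-K,\qquad Kv=a^2\bar v+i\epsilon v,\qquad g(v)=av^2+2a|v|^2+|v|^2v .
\]
The linearization at any field $V$ is $A_V=JH_V-\epsilon$, where $H_V=-\partial_x^2+M+i\epsilon-g'(V)$. The matrix $g'(V)$ and the operator $H_V$ are symmetric. Hence
\begin{equation}\label{exact}
\langle H_Vw,A_Vw\rangle=-\epsilon\langle H_Vw,w\rangle .
\end{equation}

We use the following facts~\cite{Weinstein} about $Q=\sqrt2\,{\rm sech}\,x$ at $a=\epsilon=0$. The kernel of $H_Q$ is spanned by $Q'$ and $iQ$. Zero is an isolated eigenvalue of $JH_Q$, with generalized eigenspace $E_0={\rm span}\{Q',ixQ,iQ,Q+xQ'\}$. Finally, $\langle H_Qw,w\rangle\ge c\|w\|^2$ for $w\perp JE_0$.

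In this section, remainders are measured in Sobolev norms with weight $\cosh\nu x$, $\nu=0.99$. For small $\lambda$, the operator $\lambda-J(1-\partial_x^2)$ is invertible in these spaces, and the potential in $H_Q$ is a relatively compact perturbation. Fredholm theory therefore applies as in $L^2$.

\textit{Existence.} This is a Lyapunov-Schmidt reduction, as for weak pumping~\cite{Bengel}, now with two parameters $a$ and $\eta=\epsilon/a\in[0,\eta_0]$. The stationary equation is
\[
-S''+S-|S|^2S=a\left[i\eta S+S^2+2|S|^2+a(2S+\bar S)\right].
\]
Put $S=e^{i\vartheta}(Q+f)$ with $f$ even and $f\perp iQ$. The component of the equation orthogonal to $ie^{i\vartheta}Q$ determines $f=O(a)$. For the remaining condition we pair the equation with $iS$. The left side gives zero. Since $\int Q^2=4$ and $\int Q^3=\sqrt2\pi$, division by $a$ leaves
\[
4\eta-\sqrt2\pi\sin\vartheta+O(a)=0 .
\]
At $a=0$ this has the root $\phi$ of Eq.~(\ref{LS}), with $\cos\phi\le-c$. The implicit function theorem gives $S$, smooth in $(a,\eta)$. At $\eta=0$ the equation is invariant under conjugation, so $S$ is real by uniqueness.

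\textit{The four slow modes.} Write $H=H_S$ and $A=A_S$. Let $P$ be the Riesz projection of $JH$ for a small fixed circle around zero. Up to the rotation $e^{i\phi}$, it is within $O(a)$ of the projection on $E_0$. Its range $E=E_{\rm o}\oplus E_{\rm e}$ consists of an odd and an even plane. Because $(JH)^*=-J(JH)J^{-1}$, we have $\ker P=(JE)^\perp$. Also $HE\subset JE$. The spaces $E_{\rm o}$, $E_{\rm e}$ and $\ker P$ are thus invariant and mutually $H$-orthogonal. By continuity, $H$ remains coercive on $\ker P$.

On $E_{\rm e}$ take the basis $u_1=P(iS)$, $u_2=P[e^{i\phi}(Q+xQ')]$. The stationary equation gives
\[
H(iS)=i\left(2a|S|^2-aS^2+2a^2\bar S\right)-\epsilon S=O(a).
\]
Using this, $u_1-iS=O(a)$, and $H_Q(Q+xQ')=-2Q$, we find
\[
\langle Hu_1,u_1\rangle=\sqrt2\pi a\cos\phi+O(a^2),\qquad
\langle Hu_1,u_2\rangle=O(a),\qquad
\langle Hu_2,u_2\rangle=-4+O(a).
\]
Hence $\langle Hu,u\rangle\le-ca\|u\|^2$ on $E_{\rm e}$.

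On $E_{\rm o}$ the form $\langle\cdot,J\cdot\rangle$ is nondegenerate, so $JH$ has trace zero and $A$ has trace $-2\epsilon$. We have $AS'=0$ and $JH_Q(-ixQ/2)=Q'$. There is therefore a vector $Y=-\frac i2e^{i\phi}xQ+O(a)$ in $E_{\rm o}$ with $AY=S'-2\epsilon Y$. Set
\[
Z=S'-2\epsilon Y,\qquad \Phi=\frac{JZ}{\langle S',JZ\rangle},\qquad\text{where}\quad\langle S',JZ\rangle=-2\epsilon[1+O(a)] .
\]
Then $AZ=-2\epsilon Z$. The identity $A^*J=-J(A+2\epsilon)$ gives $A^*\Phi=0$.

\textit{Lyapunov function.} Decompose $w=sS'+zZ+w_{\rm e}+w_{\rm c}$, with $w_{\rm e}\in E_{\rm e}$ and $w_{\rm c}\in\ker P$. Then $s=\langle\Phi,w\rangle$. Define a quadratic form $b$ on $E$ by
\begin{equation}\label{single}
\langle Hw,w\rangle+b(Pw)=\langle Hw_{\rm c},w_{\rm c}\rangle-a^{-1}\langle Hw_{\rm e},w_{\rm e}\rangle+s^2+z^2 .
\end{equation}
The right side is at least $c\|w\|^2$, and $b$ has norm at most $C\alpha^2$. We use the same letter for a quadratic form and its bilinear form. Applying Eq.~(\ref{exact}) on each plane gives, for $u\in E$,
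\begin{equation}\label{bdecay}
b(u,Au)=-\epsilon b(u)+\epsilon s^2-\epsilon z^2 .
\end{equation}

\section{The interaction force}

Since $K^2=a^4-\epsilon^2=-4p^2k^2$, the matrix $B=p-K/(2p)$ satisfies $B^2=M$, and
\begin{equation}\label{expB}
e^{-Bd}=e^{-pd}\left[\cos kd+K\,\frac{\sin kd}{2pk}\right].
\end{equation}
Equations~(\ref{regime}) and~(\ref{pk}) give $B=1+O(a)$ and $p<1$. The LS obeys $S=(2B)^{-1}e^{-B|\cdot|}*g(S)$, with $|g(S)|\le Ce^{-2\nu|x|}$. Define
\[
\mathbf c=\int e^{Bx}g(S)\,dx,\qquad \mathbf c^\dagger=\int e^{B^Tx}g'(S)Z\,dx .
\]
The difference $S(x)-(2B)^{-1}e^{-Bx}\mathbf c$ and its derivative are $O(e^{-2\nu x})$ for $x\ge0$, and $O(e^{1.01|x|})$ for $x<0$. Use this in $S(x-d)=S(d-x)$, together with $|g'(S)Z|\le Ce^{-2\nu|x|}$. Since $\Phi$ is odd, we get
\begin{equation}\label{overlap}
\langle\Phi,Jg'(S)S(\cdot\pm d)\rangle=\pm G(d)+O(\alpha e^{-1.9d}),\qquad
G(d):=-\frac{\mathbf c^\dagger\cdot e^{-Bd}(2B)^{-1}\mathbf c}{\langle S',JZ\rangle} .
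\end{equation}
The $d$-derivative of the remainder obeys the same bound.

To evaluate $G$, let $\kappa=a^2+\epsilon=O(a)$, so that $K$ and $p-1$ are $O(\kappa)$. Let $\gamma=\int e^{px}g(S)\,dx$. From $\int e^xQ^3=4\sqrt2$ and $\int xe^xQ^3=2\sqrt2$ we have
\[
\gamma=4\sqrt2\,e^{i\phi}+O(a),\qquad \int xe^{px}g(S)\,dx=\gamma/2+O(a).
\]
Moreover $g'(S)Z=\partial_xg(S)+i\epsilon e^{i\phi}xQ^3+O(a\epsilon e^{-2\nu|x|})$. Integrating by parts and expanding in $K$ gives
\[
\mathbf c=(1-\tfrac14K)\gamma+O(a\kappa),\qquad
\mathbf c^\dagger=-p\left(1-\tfrac34K^T-\tfrac i2\epsilon\right)\gamma+O(a\kappa).
\]
Define $\gamma_2$ by $(2B)^{-1}\mathbf c=(2p)^{-1}(1+\frac14K)\gamma_2$, and let $\gamma_1=-p^{-1}(1+\frac14K^T)\mathbf c^\dagger$. As $K$ commutes with $B$,
\[
G(d)=\frac{\gamma_1\cdot e^{-Bd}\gamma_2}{2\langle S',JZ\rangle},\qquad
\gamma_2=\gamma+O(a\kappa),\qquad
\gamma_1=\gamma-\tfrac12a^2\bar\gamma+O(a\kappa).
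\]
Here we used $K^Tv=a^2\bar v-i\epsilon v$.

The function $\arg\gamma-\phi$ is smooth in $(a,\eta)$ and vanishes on both axes, so it is $O(a\eta)$. In particular $\bar\gamma=\gamma+O(\eta)$. Since $a^2\eta=a\epsilon$, it follows that $\gamma_1=(1-\frac12a^2)\gamma+O(a\kappa)$. Equation~(\ref{expB}) now gives Eq.~(\ref{force}), with $\mathcal A=1+O(a)$ and
\[
\chi=\frac{\gamma_1\cdot K\gamma_2}{\epsilon\,\gamma_1\cdot\gamma_2}
=\rho\cos(2\arg\gamma)+O(a\kappa^2/\epsilon)
=\rho\cos2\phi+O(\rho a\eta^2+a\kappa^2/\epsilon).
\]
This is Eq.~(\ref{chi}), because $\rho\eta^2=\epsilon$ and $\kappa=\epsilon(1+\rho)$.

\textit{Shape of the force.} For $\rho\ge1$ we have $\chi=\rho[1+O(a)]>0$. The bracket in Eq.~(\ref{force}) is then at least $\cosh|k|d$, and its derivative is $O(a)\cosh|k|d$. Thus $G<0$ and $G'\ge e^{-d}$ for all $d>0$.

For $\rho<1$, with a constant $\mathcal C=4+O(a)$,
\begin{equation}\label{sine}
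G(d)=\mathcal C e^{-pd}\,\frac{\sin k(d-d_{\rm R})}{k},\qquad
G'(d)=-\mathcal C\sqrt{p^2+k^2}\;e^{-pd}\,\frac{\sin k(d-d_{\rm E})}{k}.
\end{equation}
Here $kd_{\rm R}=\arccos(-\rho)+O(\epsilon)$ and $d_{\rm E}-d_{\rm R}=1+O(a)$. This gives Eqs.~(\ref{LE}) and~(\ref{third}), and $d_{\rm B}\le4d_{\rm E}$. Equation~(\ref{force}) shows that $G'(0)>0$, so $d_{\rm E}$ is the first positive zero of $G'$.

With $g_{\rm B}=\mathcal Ce^{-pd_{\rm B}}$, Eq.~(\ref{sine}) implies
\begin{align}
&-G'(d)\ge e^{-pd}\quad\text{for } d_{\rm E}+\tfrac12\le d\le d_{\rm B}+\tfrac12,\label{G1}\\
&G(d_{\rm B}+y)=-[1+O(a)]\,g_{\rm B}\,ye^{-y}\quad(|y|\le1),\qquad
|G(d_{\rm B}+y)|\le g_{\rm B}\,ye^{-py}\le0.4\,g_{\rm B}\quad(y\ge0).\label{G2}
\end{align}
In particular $G(d)\le\frac12G(d_{\rm B}-1)$ for $d\ge d_{\rm B}$. Together with Eq.~(\ref{G1}) and $G(d_{\rm B})=0$, this yields
\begin{equation}\label{G3}
G(d')-G(d)\ge c\,e^{-pd'}\min(1,d-d')\qquad\text{if } d_{\rm E}+\tfrac12\le d'\le d_{\rm B}-1\text{ and } d\ge d' .
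\end{equation}
There is no upper restriction on $d$, although $G$ oscillates.

\section{Reduction to the chain and spectrum of the rolls}

Let $S_j=S(\cdot-x_j)$, $\Phi_j=\Phi(\cdot-x_j)$ and $P_jw=P[w(\cdot+x_j)]$. Pairings with localized functions, such as those defining $P_j$, are integrals over the line. All other products and norms refer to the ring. Put
\[
\delta=e^{-0.9D},\qquad \mu=\min(1,\bar d-D),\qquad
\bar x=\frac1L\sum_{j=1}^L(x_j-j\bar d),\qquad \xi_j=x_j-j\bar d-\bar x .
\]
The numbers $d_j-\bar d=\xi_{j+1}-\xi_j$ sum to zero, so their absolute values sum to at most $2L(\bar d-D)$. The Euclidean norm of $\xi$ therefore obeys
\begin{equation}\label{xi}
\tfrac12(\bar d-D)\le|\xi|\le\Lambda(\bar d-D).
\end{equation}
We take $m$ so large that each of the finitely many terms $\Lambda e^{-cD}$ and $\Lambda\sigma$ below is smaller than the negative power of $\alpha L$ required of it.

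\textit{Energy on the ring.} For $V=\sum_jS_j+O(\Lambda\delta)$ in $H^3$, define
\[
\mathcal E(w)=\langle H_Vw,w\rangle+\sum_{j=1}^Lb(P_jw).
\]
We claim that
\begin{equation}\label{energy}
c\|w\|^2\le\mathcal E(w)\le\Lambda\|w\|^2,\qquad\text{and}\qquad
\mathcal E(w,A_Vw)\le-\tfrac34\epsilon\,\mathcal E(w)\quad\text{if all }\langle\Phi_j,w\rangle=0 .
\end{equation}
The upper bound is clear. For the lower bound we localize, as is usual for multisolitons~\cite{MMT}. Choose cutoffs with $\sum_j\zeta_j^2=1$ and $|\zeta_j'|\le C/D$, where $\zeta_j$ is supported in $(x_{j-1},x_{j+1})$ and equals $1$ for $|x-x_j|\le D/3$. Then
\[
\langle H_Vw,w\rangle=\sum_{j=1}^L\langle H_V\zeta_jw,\zeta_jw\rangle+O(D^{-2})\|w\|^2 .
\]
Replacing $V$ by $S_j$ in the $j$th term, and $P_jw$ by $P_j(\zeta_jw)$, changes $\mathcal E$ by at most $\Lambda e^{-0.3D}\|w\|^2$. Equation~(\ref{single}) then gives the lower bound.

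For the last claim, note that $A_V-A_{S_j}$ is multiplication by a matrix of size $O(|V-S_j|)$. Hence
\begin{equation}\label{commute}
P_jA_Vw=AP_jw+O(\Lambda\delta\|w\|),\qquad \langle\Phi_j,A_Vw\rangle=O(\Lambda\delta\|w\|).
\end{equation}
Equations~(\ref{exact}) and~(\ref{bdecay}) now give $\mathcal E(w,A_Vw)\le-\epsilon\mathcal E(w)+\Lambda\delta\|w\|^2$, which proves Eq.~(\ref{energy}).

\textit{The roll pattern.} Let $V_0=\sum_jS(x-j\bar d)$. Then $\mathcal F(V_0)=-J[g(V_0)-\sum_jg(S_j)]$ is $O(\Lambda e^{-0.9\bar d})$, together with its derivatives. Even $\bar d$-periodic functions are orthogonal to every $\Phi_j$. For them, Eq.~(\ref{energy}) gives $\|w\|\le\Lambda\|A_{V_0}w\|$. On this subspace $A_{V_0}:H^3\to H^1$ is Fredholm of index zero, and hence invertible. The contraction principle yields a stationary solution $U=V_0+w_*$ with $\|w_*\|\le\Lambda e^{-0.9\bar d}$. The stationary equation gives the same bound for higher derivatives.

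\textit{The ansatz.} For arbitrary positions we take
\[
V=\sum_jS_j+w_*(\cdot-\bar x),\qquad R=\mathcal F(V).
\]
Thus $R=0$ exactly when the gaps are equal. We show that
\begin{equation}\label{residual}
\|R\|\le\Lambda\delta\mu,\qquad -\langle\Phi_j,R\rangle=G(d_{j-1})-G(d_j)+O(\Lambda\delta^2\mu).
\end{equation}
First omit the factor $\mu$. Every term of $R$ contains $w_*$ or a product of two different LSs, which gives the first bound. For the second, let $S_j^{\rm c}=\sum_{i\ne j}S_i$. Since $g$ has only quadratic and cubic terms,
\[
g\Big(\sum_iS_i\Big)-\sum_ig(S_i)=g'(S_j)S_j^{\rm c}
+O\Big(|S_j||S_j^{\rm c}|^2+\sum_{i<i';\ i,i'\ne j}|S_i||S_{i'}|\Big).
\]
After pairing with $\Phi_j$, the remainder and the terms $g'(S_j)S_i$ with $|i-j|\ge2$ are $O(\Lambda e^{-1.9D})$. The two nearest neighbors are given by Eq.~(\ref{overlap}). The terms containing $w_*$ contribute $O(\Lambda\delta^2)$, by Eq.~(\ref{commute}).

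The same estimates hold for first derivatives with respect to the positions, since these only replace $S$, $\Phi$ or $w_*$ by their derivatives. Now join $(x_j)$ to $(j\bar d+\bar x)$ by a segment. Along it all gaps are at least $D$, and at its end both $R$ and the remainder in Eq.~(\ref{residual}) vanish. The mean value theorem and Eq.~(\ref{xi}) supply the factor $\mu$.

\textit{Proof of Theorem 1.} The matrix $-\langle\Phi_j,\partial V/\partial x_i\rangle$ is the identity up to $O(\Lambda\delta)$. By the implicit function theorem we can choose the positions so that $v=V+w$ with all $\langle\Phi_j,w\rangle=0$. At $t=0$, the shift of the positions and $\|w\|$ are at most $\Lambda(\alpha L)^{-0.9m}$. The decomposition persists while $\Lambda(\delta+\|w\|)$ is small, and
\[
w_t=A_Vw+R-\sum_i\dot x_i\frac{\partial V}{\partial x_i}+O(\|w\|^2).
\]
Differentiate the constraints and use Eqs.~(\ref{commute}) and~(\ref{residual}). This gives the chain~(\ref{chain}) with
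\begin{equation}\label{rough}
|r_j|\le\Lambda(\delta+\|w\|)(\delta\mu+\|w\|),\qquad
|\dot x_j|\le\Lambda\delta\mu+\Lambda(\delta+\|w\|)\|w\| .
\end{equation}

Let $W=\mathcal E(w)^{1/2}$. The derivatives of the form $\mathcal E$ with respect to the positions have norm at most $\Lambda$. Hence Eqs.~(\ref{energy}), (\ref{residual}) and~(\ref{rough}) give
\[
\dot W\le-\tfrac12\epsilon W+\Lambda_1\delta\mu
\]
for some factor $\Lambda_1$ of type $\Lambda$. We derive this for smooth data; the resulting bounds extend to $H^1$ data by continuous dependence. For Lipschitz functions of time, such as $D$, derivatives are meant almost everywhere.

By Eq.~(\ref{rough}), $|d(\delta\mu)/dt|\le\Lambda\delta(\delta\mu+W)$. Thus $X=W-8\alpha\Lambda_1\delta\mu$ obeys
\[
\dot X\le-\tfrac14\epsilon W+2\Lambda_1\delta\mu=-\tfrac14\epsilon X .
\]
It follows that
\begin{equation}\label{slave}
\|w(t)\|\le\Lambda\delta\mu+\Lambda\|w(0)\|e^{-\epsilon t/4}.
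\end{equation}
This keeps $w$ small, so the decomposition continues as long as $D\ge\frac m2\ln(\alpha L)$. Inserting Eq.~(\ref{slave}) in Eq.~(\ref{rough}) proves the theorem.

\textit{Proof of Theorem 2.} Complexify $A_U$ and restrict it to Bloch functions, $f(x+\bar d)=\omega f(x)$ with $\omega=e^{2\pi iq/L}$. Let $s(f)=\langle\Phi_0,f\rangle$, extended complex linearly, and let $u=-\sum_{j=1}^L\omega^j\,\partial V/\partial x_j$ at $x_j=j\bar d$. We have $A_Uu=-\sum_j\omega^j\,\partial R/\partial x_j$. The derivative estimates above, and $R=0$, give
\[
s(u)=1+O(\Lambda\delta),\qquad \|A_Uu\|\le\Lambda\delta,\qquad
s(A_Uu)=(2-\omega-\omega^{-1})G'(\bar d)+O(\Lambda\delta^2).
\]
Let $\Pi$ be the projection on $\ker s$ along $u$. On $\ker s$, Eq.~(\ref{commute}) shows that $s\circ A_U$ and $\Pi A_U-A_U$ have norm $O(\Lambda\delta)$. By Eq.~(\ref{energy}) and the Fredholm alternative, $\lambda-\Pi A_U$ is invertible on $\ker s$ for ${\rm Re}\,\lambda\ge-\epsilon/2$, with inverse bounded by $\Lambda$.

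Eliminating the component in $\ker s$ reduces the eigenvalue problem to the scalar equation~(\ref{soft}), with a remainder that is analytic in $\lambda$ and uniformly bounded in this half-plane. By Rouch\'e's theorem it has exactly one root. For $q=0$ the root is zero, by translation invariance. For $q\ne0$ we have $\sin^2(\pi q/L)\ge4/L^2$. The hypotheses give $|G'(\bar d)|\ge ce^{-1.5\bar d}$, so ${\rm Re}\,\lambda(q)$ has the sign of $G'(\bar d)$. That sign was found in the preceding section.

\section{Healing and freezing of cracks}

Write $G_j=G(d_j)$, $\Delta G_j=G_{j+1}-2G_j+G_{j-1}$ and $r=\max_j|r_j|$. The gaps obey
\begin{equation}\label{gaps}
|\dot d_j+\Delta G_j|\le2r .
\end{equation}
In this section $o(1)$ denotes a quantity bounded by $C/(\alpha L)$.

\textit{Proof of Theorem 3(a).} Consider the maximal time interval on which $D\ge d_{\rm E}+\frac12$. Summation by parts gives
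\[
\frac12\frac{d|\xi|^2}{dt}=\sum_j[G_j-G(\bar d)](d_j-\bar d)+\sum_j\xi_jr_j .
\]
By Eq.~(\ref{G3}), no term of the first sum is positive, and the smallest gap contributes at most $-ce^{-pD}\mu(\bar d-D)$. Use Eq.~(\ref{xi}), and absorb the error $\Lambda\delta^2\mu$ by means of $\delta^2\le e^{-pD}e^{-0.8d_{\rm E}}$. This gives
\begin{equation}\label{descent}
\frac{d|\xi|}{dt}\le-\frac{e^{-pD}\mu}{\Lambda}+\Lambda\sigma .
\end{equation}
Since $|\xi(0)|\le\Lambda\bar d$ and $\bar d\le4d_{\rm E}$, integration yields
\begin{equation}\label{budget}
\int e^{-pD}\mu\,dt\le\Lambda\bar d,\qquad
\int r\,dt\le\Lambda\bar d\,e^{-0.8d_{\rm E}}+\int\sigma\,dt=o(1).
\end{equation}
The accumulated error is therefore small, however long the interval.

At a smallest gap, $\Delta G_j\le0$ by Eq.~(\ref{G3}). Hence $\dot D\ge-2r$, and
\begin{equation}\label{minimum}
D(t')\ge D(t)-o(1)\qquad\text{for } t'\ge t .
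\end{equation}
So $D$ never reaches $d_{\rm E}+\frac12$, and the interval is $[0,\infty)$. Because $D\le\bar d$ and $\mu\ge\min(1,|\xi|)/\Lambda$, Eq.~(\ref{descent}) forces $\xi\to0$. Then $w\to0$ by Eq.~(\ref{slave}). Finally, $\bar x$ converges because $|d\bar x/dt|\le r$. The field thus tends to a translate of $U$.

Let $t_*$ be the first time at which $D$ reaches a value $d_*\in[D(0)+\frac12,\bar d-1]$. Before $t_*$ we have $\mu=1$, so Eq.~(\ref{budget}) bounds $t_*$ from above. During the last passage of $D$ from $d_*-\frac12$ to $d_*$, Eq.~(\ref{sine}) gives $\dot D\le C\bar d\,e^{-pd_*}+2r$. Therefore
\begin{equation}\label{passage}
c\,e^{pd_*}/\bar d\le t_*\le\Lambda\bar d\,e^{pd_*}.
\end{equation}
Taking $d_*=\bar d-1$ bounds $t_{\rm h}$ from below. Before $t_{\rm h}$ we have $\mu\ge1/(2L)$, so Eq.~(\ref{budget}) gives $t_{\rm h}\le\Lambda\bar d\,e^{p\bar d}$. Since $\ell=L\bar d\ge\alpha L$, Eq.~(\ref{th}) follows.

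\textit{Proof of Theorem 3(b).} Let $d_L=d_0$ be the crack, and call the other gaps inner. We work while the inner gaps lie in $[d_{\rm E}+\frac12,d_{\rm B}+\frac12]$, where $G$ is decreasing. Then $d_L\ge d_{\rm B}+\frac72$, so $|G_L|\le0.11g_{\rm B}$ by Eq.~(\ref{G2}). Up to the time $8\alpha d_{\rm B}$ the peaks move by $o(1)$. Afterwards $\sigma\le e^{-2d_{\rm B}}$, so that $r\le\Lambda\delta^2$. We start from that time and use the weights
\[
n_j=\tfrac12j(L-j),\qquad \Delta n_j=-1,\qquad n_0=n_L=0,\qquad n_j\le L^2/8 .
\]

The first stage, which may be empty, lasts until $D\ge0.9d_{\rm B}$. During it $G(D)\ge e^{-pD}$ and $g_{\rm B}\le Ce^{-pD}e^{-0.09d_{\rm B}}$. Summation by parts gives
\[
\frac{d}{dt}\sum_{j=1}^{L-1}n_jd_j=\sum_{j=1}^{L-1}(G_j-G_L)+O(L^3r)\ge\tfrac12e^{-pD}.
\]
The sum on the left lies between $0$ and $L^3d_{\rm B}$. The stage therefore has finite duration, and $\int r\,dt=o(1)$ over it. As before, $\dot D\ge-2r$. If the largest inner gap exceeds $d_{\rm B}+\frac14$, its force is below $-0.19g_{\rm B}<G_L$. Then $\Delta G_j\ge0$ there, and this gap grows at a rate of at most $2r$. No inner gap leaves its interval, and at the end of the stage
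\[
-0.2g_{\rm B}\le G_j\le G(0.9d_{\rm B}),\qquad 1\le j<L .
\]

We claim that from then on
\begin{equation}\label{barrier}
-g_{\rm B}\left(0.22+0.4\frac{n_j}{L^2}\right)<G_j<2G(0.9d_{\rm B})\left(1+\frac{n_j}{L^2}\right),\qquad 1\le j<L .
\end{equation}
We have $G(d_{\rm B}+\frac12)<-0.29g_{\rm B}$ and $G(0.9d_{\rm B}-1)>2.5\,G(0.9d_{\rm B})$. The bounds~(\ref{barrier}) thus confine the inner gaps to $(0.9d_{\rm B}-1,d_{\rm B}+\frac12)$, where $r\le\Lambda e^{-1.6d_{\rm B}}=o(1)\,g_{\rm B}/L^2$. The crack satisfies the same bounds with $n_0=n_L=0$.

At a first contact with the lower bound, $\Delta G_j\ge0.4g_{\rm B}/L^2>2r$. Then $d_j$ is strictly decreasing and $G_j$ strictly increasing, which is impossible. At a first contact with the upper bound, $\Delta G_j\le-2G(0.9d_{\rm B})/L^2<-2r$, which is impossible for the same reason. Equation~(\ref{barrier}) therefore holds forever.

\section{Lifetime of a single crack}

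We prove Theorem~4. Here $o(1)$ refers to the limit in its statement. Theorem~3(a) applies, so Eqs.~(\ref{budget})--(\ref{passage}) are available. A free chain with purely exponential repulsion has the solution $G_j=n_j/t$, familiar from damped Klein-Gordon multisolitons~\cite{CMY}. We show that the inner gaps follow this profile until the crack closes.

Let $\bar G=G(\bar d)$ and $h=\sqrt{\alpha\ln(\alpha L)}$, so that $\ln(\alpha L)\ll h\ll\alpha$. Under the hypotheses, $1/k$ and $\bar d$ are of order $\alpha$, $p\to1$, and $\sin k(\bar d-d_{\rm R})\ge c$. Equation~(\ref{sine}) shows that $\bar G$ is of order $\alpha e^{-p\bar d}$, and that
\begin{equation}\label{local}
|G(d)|\le C\bar G\,e^{-p(d-\bar d)}\quad\text{for all }d,\qquad
-G'/G=1+o(1)\quad\text{on } I=[\bar d-2h,\bar d+2h].
\end{equation}

\textit{Loss of the initial condition.} Let $t_0$ be the first time at which $D=\bar d-h$. By Eq.~(\ref{passage}), $t_0$ is exponentially large in $\alpha$, and $t_0\,G(\bar d-h/2)=o(1)$. In particular $t_0=o(T)$. By Eq.~(\ref{minimum}), $D\ge\bar d-h-1$ for $t\ge t_0$. The bound in Eq.~(\ref{chain}) then gives $r=o(1/T)$ for $t\ge t_0$.

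Any gap larger than $\bar d-h/2$ grows at a rate of at most $3G(\bar d-h/2)+2r$, by Eqs.~(\ref{G2}), (\ref{G3}) and~(\ref{gaps}). The inner gaps start below this value. At $t_0$ they are therefore at most $\bar d-h/2+1$, and
\begin{equation}\label{start}
0<n_j/G_j\le CL^2e^{-h/3}/\bar G=o(T),\qquad 1\le j<L .
\end{equation}

\textit{Self-similar expansion.} Let $f_+$ and $f_-$ be the maximum and minimum of $G_j/n_j$ over $1\le j<L$. Consider the maximal interval $[t_0,t_1]$ on which
\[
t\le2T,\qquad d_L\ge\bar d+\sqrt L,\qquad f_-\ge1/(3T).
\]
There $G_j\ge c\bar G/L$ for the inner gaps. By Eq.~(\ref{local}) and continuity, they stay in $I$. Also $|G_L|\le C\bar Ge^{-p\sqrt L}=o(1/T)$. Equation~(\ref{gaps}) becomes
\[
\dot G_j=[1+o(1)]\,G_j\,[\Delta G_j+o(1/T)],\qquad 1\le j<L .
\]
At an index attaining $f_+$ we have $\Delta G_j\le-f_++2|G_L|$. At one attaining $f_-$ we have $\Delta G_j\ge-f_--2|G_L|$. Since $f_\pm\ge1/(3T)$, it follows that
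\[
\frac{d}{dt}\frac1{f_+}\ge1-o(1),\qquad \frac{d}{dt}\frac1{f_-}\le1+o(1).
\]
Together with Eq.~(\ref{start}) and $f_-\le f_+$, this gives
\begin{equation}\label{profile}
n_j/G_j=t+o(T),
\end{equation}
uniformly for $1\le j<L$ and $t\in[t_0,t_1]$. In particular, the condition on $f_-$ does not end the interval.

\textit{Closing of the crack.} Fix $y\in(0,1)$. For $t\in[t_0,t_1]$ with $t\ge yT$, Eqs.~(\ref{local}), (\ref{profile}) and~(\ref{T}) give
\[
d_j-\bar d=[1+o(1)]\ln\frac{t\bar G}{n_j}+o(1),\qquad
\frac{t\bar G}{n_j}=\frac tT\,\frac{e^{-2}}{(j/L)(1-j/L)} .
\]
Sum over $1\le j<L$. The absolute values of the logarithms sum to $O(L)$, and $\int_0^1\ln[u(1-u)]\,du=-2$. Hence
\[
\bar d-d_L=\sum_{j=1}^{L-1}(d_j-\bar d)=L\left[\ln(t/T)+o(1)\right],
\]
which is Eq.~(\ref{log}).

For $t\le yT$, Eq.~(\ref{profile}) gives $n_j/G_j\le[y+o(1)]T$. The same sum then shows that $d_L-\bar d\ge L[\ln(1/y)-o(1)]>\sqrt L$. Before $t_0$, the excess width is at least $(L-1)(h/2-1)>\sqrt L$. Thus $t_1>yT$ for every fixed $y<1$.

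On the other hand, $d_L>\bar d$ at $t_1$, so the last displayed equation gives $t_1\le[1+o(1)]T$. The interval therefore ends because $d_L=\bar d+\sqrt L$, and it does so at $t_1=[1+o(1)]T$. This completes the proof.

\end{document}
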